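# A matrix-tree theorem for subcomplexes of products, and an exchange axiom for Laplacian integrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Cellular Matrix-Tree Theorem of Duval, Klivans and Martin from one complex to $n$ complexes. The new formula counts the torsion-weighted spanning forests of any subcomplex of $X_1\times\dots\times X_n$ defined by multidegrees, with one variable per multidegree and no hypothesis on homology. Its factors are simplicial forest enumerators. We then give a local exchange axiom under which simplicial Laplacian spectra and forest enumerators split into subset sums. Matroids and shifted families both satisfy it, which answers a question of Duval and Reiner. Together the two theorems give closed formulas for the spectra and forest counts of all shifted cubical complexes and all mirrors of matroids.

## 1. Known results

For an integer matrix $\partial$ with positive column weights $w$, put
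$$\tau(\partial;w)=\sum_T|\operatorname{tors}\operatorname{coker}\partial_T|^2\prod_{\sigma\in T}w_\sigma ,$$
where $T$ runs over the column bases. Thus $\tau=1$ if $\partial=0$.

For a finite cell complex $X$, put $\tau_k=\tau(\partial_k;w)$. The column bases are the maximal spanning $k$-forests, and the coefficient of $T$ is $|\operatorname{tors}H_{k-1}(X^{(k-1)}\cup T)|^2$. When $\tilde H_{k-1}(X;\mathbb Q)=0$, these forests are the spanning trees of [DKM].

Give every cell a positive weight, and make the cells orthogonal with $\|\sigma\|^2=1/w_\sigma$. We use the following invariants:

- $\pi_k$ is the product of the nonzero eigenvalues of $\partial_k\partial_k^*$.
- $t_d=|\operatorname{tors}H_d(X)|$.
- $h_d$ is the squared covolume of $H_d(X;\mathbb Z)/\text{torsion}$ in the space of harmonic $d$-chains. It is $1$ if that space is zero.

The general form of the Cellular Matrix-Tree Theorem is
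$$\tau_k=\gamma_{k-1}\pi_k,\qquad\text{where}\quad \gamma_d=\frac{t_{d-1}^2\,h_d\prod_{\dim\sigma=d}w_\sigma}{\tau_d}.\tag{1}$$
For unit weights and complexes rationally acyclic below the top dimension, this is [DKM, Theorem 2.8(1)]. Aalipour, Duval, Kook, Lee and Martin [ADKLM] gave the fully weighted version for such complexes. Versions for arbitrary homology are due to Lyons [Ly] and to Catanzaro, Chernyak and Klein [CCK]. There are also rooted [BK] and relative [ZHL] versions.

Product formulas for $\tau_k$ are known for:

- simplices [Ka] and complete colorful complexes [Ad, ADKLM];
- shifted [DKM09] and color-shifted [DKLM] simplicial complexes;
- matroid complexes [KL];
- products of complete graphs, for $k=1$ [MR, Be].

For cubical complexes, the best result I know is [ADKLM, Theorem 1.3], which proves Conjecture 4.3 of [DKM]. It treats full skeleta of the cube with product weights. That paper lists shifted cubical complexes as a remaining case. Problem 5.6 of [DKM] asks for a description of cubical spectra by degree sequences.

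Matroid complexes [KRS] and shifted complexes [DR] have integer Laplacian spectra, by different proofs. Duval and Reiner asked for a class that contains both and explains the integrality; see [Du] and [Sa, Question 1.1].

## 2. New results

A *$k$-family* $F$ is a set of $k$-subsets of a finite ordered set $E$. Let $\partial_F$ be the simplicial boundary matrix with columns $F$, and let $r(F)$ be its rank. For positive integers $\delta=(\delta_i)$, let $\partial_F^\delta$ be the rescaled map $[S]\mapsto\sum_{i\in S}\pm\delta_i[S-i]$. It has the same rank. Write
$$F|J=\{S\in F:S\subseteq J\},\qquad x^S=\prod_{i\in S}x_i,\qquad x_A=\sum_{i\in A}x_i .$$
When every set $S$ has weight $x^S$, we write $L_F(x)=\partial_F^*\partial_F$ and $\tau(F;x)=\tau(\partial_F;(x^S)_S)$.

### The matrix-tree theorem for $n$ complexes

Let $X_1,\dots,X_n$ be finite weighted cell complexes. More generally, they may be any finite chain complexes of free abelian groups with weighted bases, so that joins and relative complexes are included.

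A cell $\sigma_1\times\dots\times\sigma_n$ has *multidegree* $(\dim\sigma_1,\dots,\dim\sigma_n)$. Let $P$ be any set of multidegrees with coordinate sum $k$. Let $X_P$ be a subcomplex of the product whose $k$-cells are exactly those with multidegree in $P$. Cells carry the product weights. In $\tau_k(X_P;z)$, the weight of each $k$-cell of multidegree $a$ is also multiplied by $z_a>0$.

In each degree $d$, attach to each factor a list of *modes*, as follows.

- Let $\lambda_1,\dots,\lambda_r$ be the nonzero eigenvalues of $\partial_{d+1}\partial_{d+1}^*$. Let $\delta_1,\dots,\delta_r$ be the nonzero invariant factors of $\partial_{d+1}$, in any order. There are $r$ *paired modes*. The $j$th has eigenvalue $\lambda_j$, divisor $\delta_j$ and scale $\gamma_d^{1/r}$.
- There are $\beta=\operatorname{rank}H_d$ *harmonic modes*, each with scale $h_d^{-1/\beta}$.

Let $\mu=(\mu_1,\dots,\mu_n)$ be a choice of one mode of each factor. Let $a$ be its vector of degrees, $g_\mu$ the product of its scales, and $J$ the set of $i$ for which $\mu_i$ is paired. For $i\in J$, write $\lambda_i$ and $\delta_i$ for the eigenvalue and divisor of $\mu_i$. Put
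$$F_\mu=\{S\subseteq J: a+\mathbf 1_S\in P\}.$$

**Theorem A.**

1. The spectrum of $\partial_k^*\partial_k$ on $X_P$ is the multiset union, over all $\mu$, of the spectra of $L_{F_\mu}(\lambda)$.
2. We have
$$\tau_k(X_P;z)=\prod_\mu g_\mu^{\,r(F_\mu)}\;\tau\big(\partial^{\delta}_{F_\mu};w^\mu\big),\qquad w^\mu_S=z_{a+\mathbf 1_S}\prod_{i\in S}\frac{\lambda_i}{\delta_i^2}.\tag{2}$$

For $n=1$, $P=\{k\}$ and $z=1$, only the paired modes of degree $k-1$ contribute, and (2) is exactly (1). The new content is the case $n\ge2$. Applying (1) directly to $X_P$ requires the torsion, the homology covolume and the lower forest count of $X_P$. Formula (2) uses only data of the factors and families on at most $n$ points.

### The exchange axiom

For $S,T\in F$, call $b\in S\setminus T$ *exchangeable* if $S-b+c\in F$ for some $c\in T\setminus S$. Call $F$ an *exchange family* if it satisfies the following axiom.

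> **(E)** If $S,T\in F$, $|S\setminus T|=2$ and $\min(S\triangle T)\in T$, then either both elements of $S\setminus T$ are exchangeable or neither is.

The bases of a matroid satisfy (E) in every order. A family is *shifted* if it is closed under replacing an element by a smaller one. Shifted families satisfy (E), with $c=\min(S\triangle T)$. The axiom passes to restrictions and to contractions $F/e=\{S-e:e\in S\in F\}$.

There are many other examples. Let $F_0$ and $F_1$ be exchange families of $k$-sets and $(k-1)$-sets, and suppose $F_1$ contains every $(k-1)$-subset of every member of $F_0$. For a new least element $e$, the family $F_0\cup\{T+e:T\in F_1\}$ satisfies (E). One such family is $\{12,13,14,15,23,45\}$, which is not a matroid and is not shifted in any order.

Samper [Sa] studied other ordered weakenings of basis exchange. His quasi-exchange axiom admits the path $\{12,13,24\}$, whose spectrum is not integral.

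**Theorem B.** For every exchange family $F$ on $E$, there are integers $m_A,\nu_A\ge0$ with
$$\det(\theta-L_F(x))=\prod_{A\subseteq E}(\theta-x_A)^{m_A},\qquad \tau(F;x)=\prod_{\emptyset\ne A\subseteq E}x_A^{\nu_A}.$$
They are determined, through Möbius inversion, by $\sum_A m_A=|F|$ and the following identities for $B\subseteq E$:
$$\sum_{A\cap B\neq\emptyset}m_A=\sum_{R\subseteq E\setminus B}r\big(\{S\subseteq B:R\cup S\in F\}\big),\tag{3}$$
$$\sum_{A\cap B\ne\emptyset}\nu_A=\sum_{j\ge1}r\big(\{S\in F:|S\cap B|\ge j\}\big).\tag{4}$$

In particular, a simplicial complex is Laplacian integral if its faces of each size form an exchange family. This contains the integrality theorems of [KRS] and [DR], and the proof uses neither.

### Consequences

**Corollary C.** Suppose that $\{S\subseteq[n]:a+\mathbf 1_S\in P\}$ is an exchange family for every $a$. This holds if $P$ is the set of bases of a discrete polymatroid. It also holds if $P$ is closed under moving a unit to an earlier coordinate.

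Then each eigenvalue of $\partial_k^*\partial_k$ on $X_P$ is a sum of Laplacian eigenvalues of distinct factors. If the factors have torsion-free homology, then
$$\tau_k(X_P)=\prod_\mu g_\mu^{\,r(F_\mu)}\prod_{\emptyset\neq A\subseteq J}\Big(\sum_{i\in A}\lambda_i\Big)^{\nu_A(F_\mu)}.$$

Now let each $X_i$ be an interval, with vertex weights $y_i,y_i'$ and edge weight $q_i$. For a $k$-family $F$ on $[n]$ with $k\ge1$, the *mirror* $Q(F)$ is the subcomplex of the cube generated by the cells whose direction set lies in $F$. The $k$-cells of a shifted cubical complex, in the sense of [DKM], are those of $Q(F)$ for a shifted $F$. Put
$$u_i=\frac{q_i}{y_i}+\frac{q_i}{y_i'},\qquad \kappa_i=\sum_{J\not\ni i}r(F|J),\qquad \varepsilon_i=\sum_{J\not\ni i}\big(r(F|(J+i))-r(F|J)\big).$$

For a family $G$ on $J\subseteq[n]$, let $\deg_iG$ be the number of members containing $i$. Let $\Delta_i(G)=\deg_iG-\deg_{i^+}G$, where $i^+$ is the successor of $i$ in $J$; the second term is $0$ for $i=\max J$. Let $\deg(G)^{\mathsf T}$ be the partition conjugate to the degree sequence.

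**Corollary D.**

1. For every $F$, the spectrum of $\partial_k^*\partial_k$ on $Q(F)$ is the union, over $J\subseteq[n]$, of the spectra of $L_{F|J}(u)$. With one variable $z_S$ for each direction set,
$$\tau_k(Q(F);z)=\prod_{i}(y_iy_i')^{\kappa_i}\Big(\frac{q_i}{u_i}\Big)^{\varepsilon_i}\prod_{J\subseteq[n]}\tau\big(\partial_{F|J};(z_Su^S)_S\big).$$

2. If $F$ is an exchange family, then
$$\tau_k(Q(F))=\Pi_F\prod_i(y_iy_i')^{\kappa_i}q_i^{\varepsilon_i},\qquad \Pi_F=\prod_{J\subseteq[n]}\ \prod_{A\subseteq J,\ |A|\ge2}u_A^{\nu_A(F|J)}.$$

3. If $F$ is shifted, then, writing $J'=J-\min J$,
$$\Pi_F=\prod_{J\ne\emptyset}\ \prod_{i\in J'}u_{J\cap[i]}^{\Delta_i(F|J')}.$$
With unit weights, the nonzero spectrum is $\bigsqcup_J2\deg(F|J)^{\mathsf T}$, and
$$\tau_k(Q(F))=\prod_{\emptyset\ne K\subseteq[n]}\ \prod_{\ell\in\deg(F|K)^{\mathsf T}}(2\ell+2)^{\min K-1}.\tag{5}$$

4. If $F$ is the set of bases of a matroid $M$, then
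$$\Pi_F=\prod_{J\text{ spanning}}\ \ \prod_{\substack{V\text{ flat of }M|J\\|J\setminus V|\ge2}}u_{J\setminus V}^{\alpha(V)\,\beta((M|J)/V)}.$$
Here $\alpha(V)$ is the Tutte evaluation $T_{M|V}(0,1)$, and $\beta$ is Crapo's invariant.

Part 3 gives the degree-sequence description asked for in [DKM, Problem 5.6], and settles the shifted cubical case proposed in [ADKLM]. For $F=\binom{[n]}k$ it gives $\Pi_F=\prod_{|J|>k}u_J^{\binom{|J|-2}{k-1}}$, which is the cube theorem of [ADKLM]. Even in that case, part 1 refines their theorem by $\binom nk$ independent variables.

## 3. A lemma on lattices

Let $\partial:\Gamma\to\Gamma'$ be a map of finitely generated free abelian groups, with an inner product on $\Gamma\otimes\mathbb R$. Choose bases, and let $W$ be the inverse Gram matrix of $\Gamma$. Let the columns of $U$ be a $\mathbb Z$-basis of the saturation of $\operatorname{im}\partial$, and write $\partial=UN$. Define
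$$\tau=\det(NWN^{\mathsf T}).$$
This number does not depend on the chosen $\mathbb Z$-bases. It is multiplicative over direct sums of maps whose sources are orthogonal. The next lemma is the standard Cauchy–Binet argument behind (1).

**Lemma 1.**

(a) If $W=\operatorname{diag}(w)$, then $\tau=\tau(\partial;w)$.

(b) If $\Gamma'$ has Gram matrix $G$, the product of the nonzero eigenvalues of $\partial\partial^*$ is $\tau\cdot\det(U^{\mathsf T}GU)$.

(c) $\tau=|\operatorname{tors}\operatorname{coker}\partial|^2/\operatorname{vol}(\Gamma/\ker\partial)^2$, where vol denotes covolume for the quotient inner product.

*Proof.* (a) For a column basis $T$, the number $|\det N_T|$ is the index of $\operatorname{im}\partial_T$ in its saturation. This index is $|\operatorname{tors}\operatorname{coker}\partial_T|$. Apply Cauchy–Binet.

(b) We have $\partial\partial^*=UNWN^{\mathsf T}U^{\mathsf T}G$. On its image, in the basis $U$, this operator has matrix $(NWN^{\mathsf T})(U^{\mathsf T}GU)$.

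(c) Choose a basis of $\Gamma$ that begins with a basis of $\ker\partial$. Then $N=(0\ \ N_1)$ with $|\det N_1|=|\operatorname{tors}\operatorname{coker}\partial|$. The corresponding diagonal block of $W$ is the inverse Gram matrix of the quotient. ∎

In a weighted chain complex, let $Z_d$ be the cycle lattice and $B_d$ the saturation of the boundary lattice. Covolumes multiply along $B_d\subseteq Z_d\subseteq C_d$. By (c),
$$\prod_{\dim\sigma=d}w_\sigma^{-1}=\operatorname{vol}(B_d)^2\cdot h_d\cdot\frac{t_{d-1}^2}{\tau_d}.$$
Hence
$$\operatorname{vol}(B_d)^2=\gamma_d^{-1}.\tag{6}$$

## 4. Proof of Theorem A

We compare the Smith decomposition of each factor with its Hodge decomposition. The resulting splitting is a metric form of the Hochster-type splitting of polyhedral products; see [BBCG].

**Step 1: two bases of each factor.** By Smith normal form, the chain complex has a $\mathbb Z$-basis consisting of

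- a basis $b_{d,j}$ of each $B_d$;
- elements $\eta_{d,j}$ completing it to a basis of $Z_d$;
- elements $c_{d,j}\in C_{d+1}$ with $\partial c_{d,j}=\delta_jb_{d,j}$.

Over $\mathbb R$ we choose a second basis, indexed by the modes. Write $g$ for the scale of the mode in question.

- The $b'_{d,j}$ are orthogonal eigenvectors of $\partial_{d+1}\partial_{d+1}^*$, with eigenvalues $\lambda_j$ and squared norm $1/g$.
- The $\eta'_{d,j}$ are orthogonal harmonic chains of squared norm $1/g$.
- $c'_{d,j}=(\delta_j/\lambda_j)\,\partial^*b'_{d,j}$.

By the Hodge decomposition, this is an orthogonal basis. It satisfies $\partial c'_{d,j}=\delta_jb'_{d,j}$. The inverse squared norms of $b'$, $\eta'$ and $c'$ are, respectively,
$$g,\qquad g,\qquad g\lambda_j/\delta_j^2.\tag{7}$$

Let $\varphi_i$ be the real chain automorphism of the $i$th factor that sends the first basis to the second. By (6) and the choice of scales,
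$$\prod_j\|b'_{d,j}\|^2=\operatorname{vol}(B_d)^2,\qquad \prod_j\|\eta'_{d,j}\|^2=h_d .$$
So $\varphi_i$ has determinant $\pm1$ on each $B_d\otimes\mathbb R$ and on each $H_d\otimes\mathbb R$.

**Step 2: the blocks.** Index either tensor product basis by pairs $(\mu,S)$ with $S\subseteq J$. The $i$th tensor factor is of type $c$ for $i\in S$, of type $b$ for $i\in J\setminus S$, and of type $\eta$ for $i\notin J$. This element has multidegree $a+\mathbf 1_S$, and
$$\partial(\mu,S)=\sum_{i\in S}s_i\,(-1)^{|\{j\in S:\,j<i\}|}\,\delta_i\,(\mu,S-i),\qquad s_i=(-1)^{a_1+\dots+a_{i-1}}.$$
Multiplying $(\mu,S)$ by $\prod_{i\in S}s_i$ removes the signs $s_i$.

Let $C_P$ be the group of $k$-chains of $X_P$. In either basis, $\partial|_{C_P}$ is therefore $\bigoplus_\mu\partial^\delta_{F_\mu}$.

Now normalize the primed bases. By (7), the coefficient $\delta_i$ becomes $\sqrt{\lambda_i}$. The resulting block is the matrix, in orthonormal bases, of $\partial_{F_\mu}$ with weights $\lambda^S$. This proves part 1.

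**Step 3: the comparison preserves volume on boundaries.** The chain automorphism $\Phi=\varphi_1\otimes\dots\otimes\varphi_n$ preserves multidegrees. It therefore preserves $V=\partial(C_P\otimes\mathbb R)$. We claim that
$$\det(\Phi|_V)=\pm1.\tag{8}$$

It suffices to treat a single $\varphi=\varphi_i$ tensored with identities. All spaces in this step are real. The Smith basis splits the $i$th factor as
$$\bigoplus_d(B_d\otimes K_d)\ \oplus\ \bigoplus_dH_d,$$
where $K_d$ is the complex $\mathbb R\xrightarrow{1}\mathbb R$ in degrees $d+1$ and $d$. Let $\psi$ be the chain automorphism that acts by $(\varphi|_{B_d})\otimes1$ on $B_d\otimes K_d$, and by the map that $\varphi$ induces in homology on $H_d$.

The map $\varphi\psi^{-1}$ is the identity on $B_d$ and on $Z_d/B_d$. It is also the identity on $C_d/Z_d$, which $\partial$ identifies with $B_{d-1}$. So it is unipotent. It remains unipotent after tensoring with identities and restricting to $V$.

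The splitting respects degrees. Hence
$$V=\bigoplus_d(B_d\otimes V_d)\ \oplus\ \bigoplus_d(H_d\otimes V_d')$$
for some vector spaces $V_d,V_d'$, and $\psi$ acts only on the first tensor factors. By Step 1, its determinant on $V$ is $\pm1$. This proves (8).

**Step 4: conclusion.** Give $C_P$ the inner product defined by the weights, including the $z_a$, and pull it back by $\Phi$. In the notation of Section 3, this replaces $W$ by $\Phi^{-1}W\Phi^{-\mathsf T}$. Since $N\Phi=(\Phi|_V)N$, equation (8) shows that $\det(NWN^{\mathsf T})$ is unchanged.

For the pulled-back inner product, the integral basis elements $(\mu,S)$ are orthogonal. By (7), their weights are $g_\mu w^\mu_S$. Step 2 and Lemma 1(a) give
$$\tau_k(X_P;z)=\prod_\mu\tau\big(\partial^\delta_{F_\mu};\,g_\mu w^\mu\big).$$
The factor indexed by $\mu$ is homogeneous of degree $r(F_\mu)$ in the weights. This gives (2). ∎

## 5. Proof of Theorem B

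Fix positive weights $x_i$, and use the orthonormal basis $\sqrt{x^S}\,[S]$ of the exterior algebra. The boundary operator becomes $\sum_i\sqrt{x_i}\,\iota_i$, where $\iota_i$ is the signed removal of $i$. These operators satisfy
$$\iota_i\iota_j=-\iota_j\iota_i,\qquad \iota_i\iota_j^*=-\iota_j^*\iota_i\ \ (i\ne j),\qquad \iota_i\iota_i^*+\iota_i^*\iota_i=1.$$

Let $e=\min E$, $F_0=F|(E-e)$ and $F_1=F/e$. In the next two lemmas, $\partial$ denotes the boundary operator on $E-e$. Thus $\partial^2=0$, and $\partial\partial^*+\partial^*\partial$ is the scalar $x_{E-e}$.

Let $p_0$ and $p_1$ be the coordinate projections onto the spans of $F_0$ and $F_1$. Put
$$L_0=p_0\partial^*\partial p_0,\qquad L_1=p_1\partial^*\partial p_1,\qquad D=p_1\partial p_0 .$$
We regard these as maps between those spans, so $L_0$ and $L_1$ are the Laplacians of $F_0$ and $F_1$. The boundary of $e\wedge v$ is $\sqrt{x_e}\,v-e\wedge\partial v$. Therefore
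$$L_F(x)=\begin{pmatrix}L_0&\sqrt{x_e}\,D^*\\ \sqrt{x_e}\,D&x_e+L_1\end{pmatrix}.\tag{9}$$

Axiom (E) enters only through the following identity.

**Lemma 2.** If $F$ is an exchange family, then $DL_0=(L_1+DD^*)D$.

*Proof.* Since $\partial^2=0$, we have $L_1D=-p_1\partial^*\partial(1-p_1)\partial p_0$. Also
$$DL_0-DD^*D=p_1\partial p_0\partial^*(1-p_1)\partial p_0 .$$
Hence
$$\begin{aligned}DL_0-DD^*D-L_1D&=p_1(\partial p_0\partial^*+\partial^*\partial)(1-p_1)\partial p_0\\&=-\,p_1\,\partial\,(1-p_0)\,\partial^*\,(1-p_1)\,\partial\,p_0 .\end{aligned}$$
The last step uses $p_1(1-p_1)=0$ and the fact that $\partial\partial^*+\partial^*\partial$ is a scalar.

Take $S\in F_0$ and $T\in F_1$. The $(T,S)$ entry of the last operator is a sum over walks
$$S\supset T'\subset S'\supset T\qquad\text{with } T'\notin F_1\text{ and } S'\notin F_0 .$$
In such a walk $S'\ne S$ and $T'\ne T$. So the entry vanishes unless $S=R+a+b$ and $T=R+c$, with $a,b,c$ distinct and outside $R$.

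In that case there are two candidate walks. One is
$$R+a+b\ \supset\ R+a\ \subset\ R+a+c\ \supset\ R+c,$$
and the other has $a$ and $b$ interchanged.

The first walk occurs exactly when neither $R+a+e$ nor $R+a+c$ lies in $F$. This says that $b$ is not exchangeable for the pair $S,\ T+e$. Likewise, the second walk occurs exactly when $a$ is not exchangeable. By (E), both occur or neither does.

If both occur, they cancel. Each carries the factor $\sqrt{x_ax_bx_c}$, and $\iota_a\iota_c^*\iota_b=-\iota_b\iota_c^*\iota_a$. ∎

**Lemma 3.** If $F$ is an exchange family, the spectrum of $L_F(x)$ is obtained from the union of the spectra of $L_0$ and $L_1$ by adding $x_e$ to some of its members.

*Proof.* By Lemma 2, $D^*DL_0=D^*(L_1+DD^*)D$, which is symmetric. So $D^*D$ commutes with $L_0$. Choose a common orthonormal eigenbasis. Let $v$ be a member, with $L_0v=\theta v$ and $D^*Dv=s^2v$, where $s\ge0$.

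If $s=0$, then $(v,0)$ is an eigenvector of (9) with eigenvalue $\theta$.

If $s>0$, put $v'=Dv/s$. These vectors $v'$ form an orthonormal basis of $\operatorname{im}D$. We have $D^*v'=sv$, and Lemma 2 gives $L_1v'=(\theta-s^2)v'$. On the plane spanned by $(v,0)$ and $(0,v')$, the operator (9) has matrix
$$\begin{pmatrix}\theta&s\sqrt{x_e}\\ s\sqrt{x_e}&x_e+\theta-s^2\end{pmatrix}.$$
Its eigenvalues are $\theta+x_e$ and $\theta-s^2$.

The orthogonal complement of all these vectors is $0\oplus\ker D^*$. There (9) acts as $x_e+L_1$. ∎

**The spectrum.** The families $F_0$ and $F_1$ satisfy (E). By Lemma 3 and induction on $|E|$, every eigenvalue of $L_F(x)$ is a subset sum $x_A$. The case $E=\emptyset$ is trivial.

In the unnormalized basis $[S]$, the entries of $L_F(x)$ are integer linear forms in $x$. So its characteristic polynomial lies in $\mathbb Z[\theta,x]$. Choosing the $x_i$ algebraically independent shows that the factorization is an identity of polynomials.

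**The forest enumerator.** By Lemma 1(b),
$$\prod_{A\ne\emptyset}x_A^{m_A}=\tau(F;x)\cdot\det\big(U^{\mathsf T}\operatorname{diag}(1/x^T)\,U\big).$$
The last factor is a Laurent polynomial with integer coefficients. So $\tau(F;x)$ divides, in $\mathbb Z[x]$, a monic monomial times a product of forms $x_A$.

Each $x_A$ with $A\neq\emptyset$, including $x_{\{i\}}=x_i$, is prime in $\mathbb Z[x]$. Unique factorization gives $\tau(F;x)=\pm\prod_A x_A^{\nu_A}$. The sign is $+$ because $\tau$ is positive.

**The exponents.** In the orthonormal basis, let $x$ tend to $\mathbf 1_B$. The limit of $L_F(x)$ is block diagonal, with blocks indexed by $R=S\setminus B$. Up to conjugation by signs, each block is the unweighted Laplacian of $\{S\subseteq B:R\cup S\in F\}$. Counting nonzero eigenvalues gives (3).

The left side of (4) is the degree of $\tau(F;x)$ in the variables indexed by $B$. By the definition of $\tau$, this degree is the maximum of $\sum_{S\in T}|S\cap B|$ over column bases $T$. The greedy algorithm gives a basis containing a maximal independent subset of every family $\{S\in F:|S\cap B|\ge j\}$ at once. This proves (4). ∎

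The exponent of $x_i$ in $\tau(F;x)$ is the least number of sets containing $i$ in a column basis. So
$$\nu_{\{i\}}(F)=r(F)-r(F|(E-i)).\tag{10}$$

## 6. Proofs of the corollaries

**Corollary C.** Each $F_\mu$ is a restriction of one of the given families, so it is an exchange family. If the homology is torsion-free, every $\delta_i$ equals $1$. Both assertions now follow from Theorems A and B.

For a discrete polymatroid, its exchange property is the basis exchange axiom for each family $\{S:a+\mathbf 1_S\in P\}$. In the second example, these families are shifted. ∎

**Corollary D(1).** The $i$th interval has two modes, both of degree $0$. The harmonic representative of a vertex has squared norm $h_0=1/(y_i+y_i')$. So the harmonic mode has scale
$$y_i+y_i'=y_iy_i'\,u_i/q_i .$$
The paired mode has eigenvalue $u_i$, divisor $1$ and scale $\gamma_0=y_iy_i'h_0=q_i/u_i$.

Thus the tuples $\mu$ correspond to the subsets $J\subseteq[n]$, with $F_\mu=F|J$. Substitute into Theorem A and collect the scales. ∎

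**Corollary D(2).** Put $z=1$ and apply Theorem B to each $F|J$. By (10), the factors with $A=\{i\}$ multiply to $u_i^{\varepsilon_i}$. This cancels the denominator in part 1. ∎

**Corollary D(3).** Let $G$ be a shifted family on $J$, and let $e=\min J$. We need two known facts [DR, DKM09], which follow quickly from Section 5.

*First, the nonzero eigenvalues of $L_G(x)$ are the sums $x_{J\cap[i]}$ for $i\in J$, with multiplicities $\Delta_i(G)$.*

Shiftedness gives $p_1\partial p_0=\partial p_0$. So $L_0=D^*D$, and $\theta=s^2$ in the proof of Lemma 3. Every nonzero eigenvalue is therefore $x_e$ plus an eigenvalue of $L_0$ or $L_1$. By induction it is an initial sum. The trace $\sum_i(\deg_iG)\,x_i$ then determines the multiplicities.

*Second, $\tau(G;x)$ is a monomial times $\prod_{i\in J'}x_{J\cap[i]}^{\Delta_i(G|J')}$.*

The columns $T+e$, for $T\in G/e$, span all columns over $\mathbb Z$, because the boundary of the boundary of $[S+e]$ is zero. In the rows indexed by $G/e$, they form an identity matrix. So they are a basis of the saturated image. With this choice of $U$, Lemma 1(a) gives
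$$\tau(G;x)=\det(x_e+DD^*)\prod_{T\in G/e}x^T .$$
The nonzero eigenvalues of $DD^*$ are those of $L_0$, which the first fact describes. This proves the second fact.

Apply both facts to $G=F|J$ in parts 1 and 2. For $i\in J'$ the set $J\cap[i]$ has at least two elements, so we obtain the stated $\Pi_F$.

With unit weights, $u_i=2$. The $\ell$th successive difference of a partition is the multiplicity of $\ell$ in its conjugate, which gives the spectrum. Each nonempty $K$ equals $J'$ for exactly $\min K-1$ sets $J$, which gives (5). ∎

**Corollary D(4).** If $J$ is not spanning, then $F|J$ is empty. Otherwise it is the set of bases of $M|J$.

Kook and Lee [KL] proved that, for a matroid $M'$ of positive rank on $J$, the vertex-weighted top tree enumerator of its independence complex is a monomial times
$$\prod_{V\text{ proper flat}}x_{J\setminus V}^{\alpha(V)\beta(M'/V)}.$$
Insert these exponents into part 2. ∎

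## 7. Examples and remarks

**A shifted example.** Let $F=\{12,13,14,23\}$. In (5), only $K=\{2,3\}$ and $K=\{2,3,4\}$ contribute, and each gives $6$. So $\tau_2=36$. Indeed, the 2-cycles of $Q(F)$ are spanned by two disjoint boundaries of 3-cubes, and a maximal forest omits one square from each.

**A matroid example.** Let $F=\{13,14,23,24\}$. Corollary D(4) gives $\tau_2=4\cdot4=16$. Indeed, $Q(F)$ is the torus $C_4\times C_4$, and a maximal forest omits one of its 16 squares.

**A correction.** Section 5.2 of [DKM] states that the mirror of the matroid complex with facets $124,125,134,135$ is not Laplacian integral. Theorem B and Corollary D(1) show that the mirror of every matroid complex is Laplacian integral. That particular mirror is $[0,1]\times C_4\times C_4$, so its integrality also follows from the product formula in [DKM].

**What remains open.** We do not claim that (E) is necessary. Setting variables to zero shows that a family with subset-sum spectrum has no induced four-vertex path in any of its link graphs, since that path has eigenvalues $2\pm\sqrt2$. We do not know whether this necessary condition is sufficient.
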